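\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{On Proving Roth's Theorem in the Primes Directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a set containing a proportion $\alpha$ of the primes up to $N$, no three
of whose elements form an arithmetic progression. By combining the large sieve
with a basic form of Bourgain's density increment, we give a short,
self-contained proof that
\[
\alpha\ll(\log N)^{-1/4}.
\]
This implies Naslund's bound $\alpha\ll(\log\log\log N)^{6}/\log\log N$. The proof
uses no transference principle and assumes no form of Roth's theorem in the integers.
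\end{abstract}

\maketitle

\section{Introduction}

In 1953, answering a question of Erd\H{o}s and Tur\'an \cite{ET}, Roth \cite{Roth}
showed that a subset of $\{1,\dots,N\}$ without non-trivial three term arithmetic
progressions has density $O(1/\log\log N)$. We call such a set \emph{progression
free}. Bourgain \cite{Bourgain} moved Roth's argument from subprogressions to Bohr
sets and reached density $(\log N)^{-1/2+o(1)}$. Sanders \cite{Sanders} later obtained
\[
\frac{(\log\log N)^{O(1)}}{\log N},
\]
which is still slightly larger than the density of the primes.

For a progression free set $A$ of primes up to $N$, write $\alpha=|A|/\pi(N)$.
Green \cite{Green} proved that $\alpha=o(1)$ by transferring the problem to a dense
set of integers. Helfgott and de Roton \cite{HdR} refined the transference to give
$\alpha\ll\log\log\log N/(\log\log N)^{1/3}$, and Naslund \cite{Naslund} refined it
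further to give
\begin{equation}\label{eq:naslund}
\alpha\ll\frac{(\log\log\log N)^{6}}{\log\log N}.
\end{equation}
These arguments are surveyed in \cite{Prendiville}. The proof of \eqref{eq:naslund}
rests on three substantial results: Sanders's theorem, the restriction theorem of
Green and Tao \cite{GT}, and a sieve bound for prime $k$-tuples that is uniform in $k$.
In \cite{Naslund2}, Naslund iterated the transference along subprogressions, again
using \cite{Sanders} and \cite{GT}, to save any power of $\log\log N$.

A second route to \eqref{eq:naslund} opened when Bloom and Sisask \cite{BS1} passed
the density $1/\log N$ in the integers. Kelley and Meka \cite{KM} then reached
$\exp(-(\log N)^{c})$; see also \cite{BS2,Raghavan}. These theorems apply to the
primes as they stand, and all of the work lies in their proofs. In the streamlined
account \cite{BS2}, a density increment on Bohr sets is driven by high moments of
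convolutions, dependent random choice, Croot--Sisask almost-periodicity and Chang's lemma.

We give a proof that needs none of the tools just listed, apart from a crude
density increment.

\begin{thm}\label{thm:main}
For $N\geq16$, every progression free set $A$ of primes in $[1,N]$ satisfies
\[
\alpha=\frac{|A|}{\pi(N)}\ll(\log N)^{-1/4}.
\]
In particular, \eqref{eq:naslund} holds.
\end{thm}

The estimate is weaker than what follows from \cite{KM}, and our contribution is the
proof. We pass to a translate of a Bohr set on which the density $M$ of $A$ is maximal
up to a factor $1+O(\eta)$. There the balanced function of $A$ has Fourier
coefficients $O(\eta M)$, and counting progressions with Parseval's identity gives
$M\ll\eta$. This is Bourgain's argument \cite{Bourgain}, phrased with a maximal density
as in \cite{Roth}. For primes, however, Parseval's identity is wasteful. Only the large
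spectrum of the balanced function matters, and we show that it carries a proportion
$O(\log\log N/\log N)$ of the Fourier mass of any set of large primes. Hence
$M\ll\eta\log\log N/\log N$, which makes up for the sparsity of the primes.

The closest earlier form of this saving is due to Ramar\'e
\cite[Theorem 1.1]{Ramare}, who used an enveloping sieve to show that $K\geq2$ well
spaced frequencies carry a proportion $O(\log K/\log N)$ of the mass. Our spectrum may
be too large for that bound to help, but it has a dilate that is covered by few short
arcs, and Lemma \ref{lem:spread} shows that this is enough. The lemma is based on
Montgomery's inequality from the arithmetic large sieve \cite{Montgomery}. It shares two
ideas with Ramar\'e's proof: some primes are left out of the sieve, and a difference of
two frequencies is close to at most one fraction of small denominator.

\subsection{Preliminaries and Notation}

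All implied constants are absolute, and we may take $N$ to be a large integer. We write
$\E$ for an average, $\T=\mathbb{R}/\mathbb{Z}$, $e(\theta)=e^{2\pi i\theta}$, and
$\|\theta\|$ for the distance from $\theta$ to $0$ in $\T$. Put
\[
P=2N+1,\qquad G=\mathbb{Z}/P\mathbb{Z},\qquad
\widehat G=\{r/P:0\leq r<P\}\subset\T.
\]
We view $\{1,\dots,N\}$ as a subset of $G$, which creates no new solutions to $a+c=2b$.
Our parameters are
\[
L=\log N,\qquad\epsilon=L^{-5},\qquad\rho=L^{-7},\qquad
J=\lfloor L^{3/10}\rfloor,\qquad H=\lceil\exp(L^{2/3})\rceil.
\]
Taking logarithms shows that
\begin{equation}\label{eq:parameters}
(3\rho^{-J})^{J}\leq\sqrt H\qquad\text{and}\qquad H^{2J+1}\leq N.
\end{equation}

About the distribution of primes we assume only Chebyshev's bound
$\pi(N)\gg N/\log N$ and Mertens's bound $\prod_{p\leq y}(1-1/p)^{-1}\ll\log y$ for
$y\geq2$.

A subset of $\T$ is \emph{$\delta$-separated} if its points are at distance at least
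$\delta$ from one another. The large sieve inequality says that if $\Xi$ is
$1/D$-separated and $T(\xi)=\sum_{1\leq n\leq D}c_ne(n\xi)$, then
\begin{equation}\label{eq:largesieve}
\sum_{\xi\in\Xi}|T(\xi)|^{2}\ll D\sum_n|c_n|^{2}.
\end{equation}
We recall Gallagher's proof \cite{Gallagher}. The value $|T(\xi)|^2$ is at most the
integral of $D|T|^{2}+2|TT'|$ over the arc of length $1/D$ centred at $\xi$. These arcs
do not overlap, so \eqref{eq:largesieve} follows from Cauchy--Schwarz together with
$\int_\T|T|^2=\sum|c_n|^2$ and $\int_\T|T'|^{2}\leq(2\pi D)^{2}\sum|c_n|^{2}$.

\section{Bohr Sets and the Sieve}\label{sec:sieve}

For $\Gamma\subset\widehat G$ and $n\in G$ let
$\|n\|_\Gamma=\max_{\gamma\in\Gamma}\|n\gamma\|$, taken to be $0$ when $\Gamma$ is empty.
The \emph{Bohr set} with frequency set $\Gamma$ and radius $r$ is
\[
B(\Gamma,r)=\{n\in G:\|n\|_\Gamma\leq r\}.
\]
It is symmetric and contains $0$. For an integer $j\geq0$, we say that it has
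\emph{level $j$} if
\[
|\Gamma|\leq j,\qquad\tfrac12\rho^{j}\leq r\leq\rho^{j},\qquad
|B(\Gamma,r+2\rho^{j+1})|\leq(1+\epsilon)|B(\Gamma,r)|.
\]
The last condition is a weak form of Bourgain's regularity. The only Bohr set of level
$0$ is $G$.

\begin{lem}\label{lem:bohr}
Let $|\Gamma|\leq j\leq J$. There is a Bohr set of level $j$ with frequency set $\Gamma$.
For any such set $B$, we have $|B|\geq P/\sqrt H$, the dilate
$2\cdot B=\{2n:n\in B\}$ is a Bohr set of level $j$, and every $g:G\to\mathbb{C}$ with
$|g|\leq1$ satisfies
\begin{equation}\label{eq:shift}
\left|\E_{n\in B}\,g(n+y)-\E_{n\in B}\,g(n)\right|\leq2\epsilon
\qquad\text{whenever }\|y\|_\Gamma\leq2\rho^{j+1}.
\end{equation}
\end{lem}

\begin{proof}
Try the radii $r=\frac12\rho^{j}+2k\rho^{j+1}$ for integers $0\leq k\leq1/(4\rho)$.
If all of them failed, we would have $P\geq(1+\epsilon)^{1/(4\rho)}\geq\exp(L^{2}/8)$,
which is false.

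Now let $B=B(\Gamma,r)$ have level $j$. Cut $\T^{\Gamma}$ into
$\lceil1/r\rceil^{|\Gamma|}\leq\sqrt H$ cubes of side at most $r$. One cube contains
$(n\gamma)_{\gamma\in\Gamma}$ for at least $P/\sqrt H$ elements $n\in G$, and their
differences lie in $B$. Since $P$ is odd, doubling is invertible on $G$ and on
$\widehat G$, and $2\cdot B(\Gamma,s)=B(2^{-1}\Gamma,s)$ for every $s$. So $2\cdot B$ has
level $j$. Finally, $B$ and $B+y$ both lie in $B(\Gamma,r+2\rho^{j+1})$, so their
symmetric difference has at most $2\epsilon|B|$ elements.
\end{proof}

\subsection{Bounding the Fourier mass on the large spectrum}

Let $X$ be any set of primes in $(\sqrt N,N]$, and put
\[
S(\theta)=\sum_{p\in X}e(p\theta)\qquad(\theta\in\T).
\]
Parseval's identity reads $\frac1P\sum_{\theta\in\widehat G}|S(\theta)|^{2}=|X|$. On the
large spectrum of a bounded function on a Bohr set we can save almost a factor of $L$.

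\begin{prop}\label{prop:sieve}
Let $B$ be a Bohr set of level at most $J$, let $g:G\to\mathbb{C}$ satisfy $|g|\leq1$,
and let
\[
\Omega=\left\{\theta\in\widehat G:\left|\E_{n\in B}\,g(n)e(n\theta)\right|\geq3\epsilon\right\}.
\]
Then
\[
\frac1P\sum_{\theta\in\Omega}|S(\theta)|^{2}\ll\frac{\log L}{L}\,|X|.
\]
\end{prop}

The reason is that mass at $\theta$ forces mass at the points $\theta+a/q$. In the next
lemma we choose the denominators $q$ so that these points stay apart.

\begin{lem}\label{lem:spread}
Let $K\geq2$ and $D\geq10^{5}$, and let $t\leq P/D$ be a positive integer with at most $K$
prime factors. Let $\Omega\subset\T$ be $1/P$-separated, and suppose that there is a set
$\Xi\subset\T$ of at most $K$ points such that $t\theta$ is within $1/D$ of $\Xi$ for every
$\theta\in\Omega$. Then there is a $1/P$-separated set $\Omega'\subset\T$ with
$|\Omega'|\leq D|\Omega|$ and
\[
\sum_{\theta\in\Omega}|S(\theta)|^{2}\ll\frac{\log K}{\log D}\sum_{\theta\in\Omega'}|S(\theta)|^{2}.
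\]
\end{lem}

\begin{proof}
Put $Q=D^{1/5}$. Distinct fractions in $\T$ with denominators at most $Q^{2}$ are at
distance at least $Q^{-4}>6/D$. So for each pair $\xi,\xi'\in\Xi$, at most one such
fraction lies within $3/D$ of $\xi-\xi'$. If there is one and it is non-zero, select a
prime factor of its reduced denominator. Let $m$ be the product of $t$ and the selected
primes. It has at most $2K^2$ distinct prime factors, so Mertens's bound gives
\[
\frac{m}{\phi(m)}\leq\Big(1-\frac1{K^{2}}\Big)^{-2K^{2}}\prod_{p\leq K^{2}}\Big(1-\frac1p\Big)^{-1}\ll\log K.
\]
Let $\mathcal{Q}$ be the set of squarefree $q\leq Q$ coprime to $m$, and let $\Omega'$
consist of the points
\[
\theta+\frac aq\qquad(\theta\in\Omega,\ \ q\in\mathcal{Q},\ \ 1\leq a\leq q,\ \ (a,q)=1).
\]
There are at most $Q^{2}|\Omega|\leq D|\Omega|$ of them.

We claim that distinct triples $(\theta,q,a)$ give points at distance at least $1/P$.
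Suppose that $\|\theta+a/q-\theta'-a'/q'\|<1/P$. Multiplying by $t$, we see that the
fraction $t(a'/q'-a/q)$ lies within $t/P+2/D\leq3/D$ of some $\xi-\xi'$. Its denominator
divides $qq'$, so it is at most $Q^{2}$ and is divisible by no selected prime. The
fraction is therefore zero in $\T$. As $(t,qq')=1$, this gives $a/q=a'/q'$, and then
$\theta=\theta'$ because $\Omega$ is separated. This proves the claim.

Since $Q\leq P^{1/5}<\sqrt N$, each $p\in X$ is coprime to each $q\in\mathcal{Q}$. Summing
over the reduced residues $a$ modulo $q$, we have the Ramanujan sum
$\sum_ae(ap/q)=\mu(q)=\pm1$, and hence $\sum_aS(\theta+a/q)=\mu(q)S(\theta)$.
Cauchy--Schwarz now gives Montgomery's inequality
\[
\frac{|S(\theta)|^{2}}{\phi(q)}\leq\sum_a\Big|S\Big(\theta+\frac aq\Big)\Big|^{2}.
\]
We sum over $\theta$ and $q$, and use the claim, to obtain
\[
\Big(\sum_{q\in\mathcal{Q}}\frac1{\phi(q)}\Big)\sum_{\theta\in\Omega}|S(\theta)|^{2}
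\leq\sum_{\theta\in\Omega'}|S(\theta)|^{2}.
\]
The first factor is bounded below as in van Lint and Richert \cite{vLR}. The sum of $1/n$
over the integers $n$ with squarefree kernel $q$ is $1/\phi(q)$, and its sum over the
integers composed of primes dividing $m$ is $m/\phi(m)$. Thus
\[
\frac m{\phi(m)}\sum_{q\in\mathcal{Q}}\frac1{\phi(q)}\geq\sum_{n\leq Q}\frac1n\geq\frac15\log D,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
By Parseval's identity and Lemma \ref{lem:bohr},
\[
|\Omega|\leq\epsilon^{-2}P/|B|\leq\epsilon^{-2}\sqrt H\leq H.
\]
Let $\Gamma$ be the frequency set of $B$. Dirichlet's box principle gives an integer
$1\leq t\leq H^{2J}$ with $\|t\|_\Gamma\leq H^{-2}$. For $1\leq h\leq H$ we then have
$\|ht\|_\Gamma\leq1/H\leq\rho^{J+1}$. Put
\[
T_n(\xi)=\E_{1\leq h\leq H}\,g(n+ht)e(h\xi).
\]
For $\theta\in\Omega$, apply \eqref{eq:shift} to $g(n)e(n\theta)$ with $y=ht$ and average
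over $h$. This gives $|\E_{n\in B}\,e(n\theta)T_n(t\theta)|\geq\epsilon$, and so
$\E_{n\in B}|T_n(t\theta)|^{2}\geq\epsilon^{2}$. Let $\Xi$ be a maximal $1/H$-separated
subset of $\{t\theta:\theta\in\Omega\}$. Every such $t\theta$ is within $1/H$ of $\Xi$, and
by \eqref{eq:largesieve},
\[
\epsilon^{2}|\Xi|\leq\E_{n\in B}\sum_{\xi\in\Xi}|T_n(\xi)|^{2}\ll1.
\]
Hence $|\Xi|\leq L^{11}$.

By \eqref{eq:parameters} we have $t\leq N/H$, and in particular $t$ has at most $2L$ prime
factors. So Lemma \ref{lem:spread} applies with $K=L^{11}$ and $D=H$, and it produces a
set $\Omega'$ of at most $H^{2}$ points. Apply the lemma again to $\Omega'$, now with
$t=1$, $\Xi=\Omega'$, $K=H^{2}$ and $D=P$, to produce $\Omega''$. Then
\[
\sum_{\theta\in\Omega}|S(\theta)|^{2}
\ll\frac{\log L}{\log H}\cdot\frac{\log H}{\log P}\sum_{\theta\in\Omega''}|S(\theta)|^{2}
\ll\frac{\log L}{L}\,P|X|,
\]
where the last step is \eqref{eq:largesieve}.
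\end{proof}

\section{Main Theorem}\label{sec:main}

Let $A$ be as in Theorem \ref{thm:main}. We may assume that $\alpha\geq L^{-1/4}$. Put
$A_0=A\cap(\sqrt N,N]$, and let $M_j$ be the largest density of $A_0$ on a translate of a
Bohr set of level at most $j$. Chebyshev's bound gives $M_0=|A_0|/P\gg\alpha/L$, so
\[
L^{-2}\leq M_0\leq M_1\leq\dots\leq M_J\leq1.
\]
Set $\eta=7(\log L)/J$. Since $(1-\eta)^{\lfloor J/3\rfloor}<L^{-2}$, there is some
$j\leq J-3$ with $M_j\geq(1-\eta)M_{j+3}$. Fix this $j$ and write $M=M_{j+3}$. Errors of
size $O(\epsilon)$ will be harmless, because
\begin{equation}\label{eq:errors}
\epsilon\leq M^{2}/L=o(\eta M^{2}).
\end{equation}

Let $M_j$ be attained on $x_0+B_0$, where $B_0$ has level at most $j$ and frequency set
$\Gamma$. For $i=1,2,3$, choose a Bohr set $B_i$ of level $j+i$ with the same frequency
set. If $0\leq i<k\leq3$ and $y\in B_k$, then \eqref{eq:shift} allows us to shift an
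average over $B_i$ by $y$ or by $2y$. In particular,
\[
\E_{x\in x_0+B_0}\Big(\E_{n\in B_1}1_{A_0}(x+n)+\E_{n\in B_2}1_{A_0}(x+n)\Big)
\geq2M_j-4\epsilon\geq(2-3\eta)M.
\]
Neither inner average can exceed $M$. We may therefore fix $x$ so that the function
$f(n)=1_{A_0}(x+n)$ satisfies
\begin{equation}\label{eq:dense}
\E_{n\in B_1}f(n)\geq(1-3\eta)M\qquad\text{and}\qquad\E_{n\in B_2}f(n)\geq(1-3\eta)M.
\end{equation}
We will look for progressions with outer terms in $x+B_1$ and middle term in $x+B_2$.
Accordingly, let
\[
X=A_0\cap(x+B_1),\qquad S(\theta)=\sum_{p\in X}e(p\theta),\qquad
V(\theta)=\E_{b\in B_2}\big(M-f(b)\big)e(-2b\theta).
\]
Note that $0<|X|\leq M|B_1|$. The maximality of $M$ makes $V$ uniformly small.

\begin{lem}\label{lem:uniform}
For every $\theta\in\widehat G$ we have $|V(\theta)|\ll\eta M$.
\end{lem}

\begin{proof}
Let $B'$ be a Bohr set of level $j+3$ with frequency set $\Gamma\cup\{2\theta\}$. For
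$y\in B'$ we have $\|y\|_\Gamma\leq\rho^{j+3}$ and $e(-2y\theta)=1+O(\epsilon)$. Shifting
$b$ by $y$ and averaging over $y$, we get
\[
V(\theta)=\E_{b\in B_2}\big(M-\E_{y\in B'}f(b+y)\big)e(-2b\theta)+O(\epsilon).
\]
The bracket is non-negative by the definition of $M$. So by \eqref{eq:shift} and
\eqref{eq:dense},
\[
|V(\theta)|\leq M-\E_{y\in B'}\E_{b\in B_2}f(b+y)+O(\epsilon)\leq3\eta M+O(\epsilon)\ll\eta M.\qedhere
\]
\end{proof}

The absence of progressions gives a bound in the other direction.

\begin{prop}\label{prop:count}
We have
\[
\frac1P\sum_{\theta\in\widehat G}|S(\theta)|^{2}|V(\theta)|\geq\frac12M^{2}|X|.
\]
\end{prop}

\begin{proof}
Let $R(b)$ count the pairs $(p,p')\in X^{2}$ with $p+p'=2(x+b)$ in $G$. By orthogonality,
\begin{equation}\label{eq:orthogonality}
\frac1P\sum_{\theta\in\widehat G}S(\theta)^{2}e(-2x\theta)V(\theta)=\E_{b\in B_2}\big(M-f(b)\big)R(b).
\end{equation}
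As $A_0$ is progression free, $f(b)R(b)\leq1$ for every $b$. It remains to bound the mean
of $R$ from below.

For $b\in B_2$, the estimate \eqref{eq:shift} with $g=1_{B_1}$ shows that $2b-n\in B_1$
for all but $2\epsilon|B_1|$ elements $n\in B_1$. Therefore
\begin{align*}
\frac{\E_{b\in B_2}R(b)}{|B_1|}
&=\E_{n\in B_1}\E_{b\in B_2}\,f(n)f(2b-n)+O(\epsilon)\\
&=\E_{n\in B_1}\,F_3(n)F_2(-n)+O(\epsilon),
\qquad\text{where }F_i(n)=\E_{y\in B_i}f(n+2y).
\end{align*}
For the second line we replaced $(n,b)$ by $(n+2y,b+y)$ and averaged over $y\in B_3$.
Since $2\cdot B_i$ is a Bohr set of level $j+i$, both $F_2$ and $F_3$ are at most $M$.
Expanding $(M-F_3(n))(M-F_2(-n))\geq0$ gives
\[
F_3(n)F_2(-n)\geq M\big(F_3(n)+F_2(-n)-M\big).
\]
By \eqref{eq:shift} and \eqref{eq:dense}, each of $F_2$ and $F_3$ has mean at least
$(1-3\eta)M-2\epsilon$ on $B_1=-B_1$. With \eqref{eq:errors}, this yields
$\E_{b\in B_2}R(b)\geq(1-7\eta)M^{2}|B_1|$. The right side of \eqref{eq:orthogonality} is
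thus at least
\[
(1-7\eta)M^{3}|B_1|-1\geq\tfrac12M^{3}|B_1|\geq\tfrac12M^{2}|X|,
\]
because $\eta\to0$ and $M^{3}|B_1|\geq L^{-6}P/\sqrt H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega=\{\theta\in\widehat G:|V(\theta)|\geq3\epsilon\}$. This is the set in
Proposition \ref{prop:sieve} for $B=2\cdot B_2$ and the function $g$ defined by
$g(-2b)=M-f(b)$. We split the sum in Proposition \ref{prop:count}, using Parseval's
identity outside $\Omega$, and Lemma \ref{lem:uniform} and Proposition \ref{prop:sieve} on
$\Omega$. The result is
\[
M^{2}|X|\ll\epsilon|X|+\eta M\,\frac{\log L}{L}\,|X|.
\]
By \eqref{eq:errors}, the first term on the right can be absorbed into the left side.
Hence $M\ll\eta(\log L)/L$, and
\[
\alpha\ll LM_0\leq LM\ll\eta\log L\ll\frac{(\log\log N)^{2}}{(\log N)^{3/10}}\ll(\log N)^{-1/4}.\qedhere
\]
\end{proof}

\begin{rem}
The exponent $1/4$ was chosen for convenience. The inequalities \eqref{eq:parameters} hold
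with $J=\lfloor L^{c}\rfloor$ for any fixed $0<c<1/3$, so the same proof gives
$\alpha\leq(\log N)^{-1/3+o(1)}$.
\end{rem}

\end{document}
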